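\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{The Miller--Morita--Mumford classes of linear sections
and higher Meyer functions for projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U^X$ be the space of smooth linear curve sections of a smooth projective variety $X$.
Kuno's Meyer function expresses the vanishing of the first Miller--Morita--Mumford class on $\pi_1(U^X)$.
We show that all these classes vanish rationally on the space $U^X$ when $\deg X\ge 3$,
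and on the group $\pi_1(U^X)$ when $X$ is a regular subcanonical surface.
For general $X$ the statement about the group is false. For suitable threefolds, $\pi_1(U^X)$ contains the
universal central extension of a mapping class group, and Kuno's relation generates all relations
in any prescribed range of degrees.
\end{abstract}

\section{Introduction}
Let $\Gamma_g$ be the mapping class group of a closed oriented surface $\Sigma_g$.
The basic characteristic classes of $\Sigma_g$-bundles are the Miller--Morita--Mumford (MMM) classes
$e_i\in H^{2i}(\Gamma_g;\QQ)$, $i\ge 1$. By Harer \cite{Harer} and Madsen--Weiss \cite{MW}, they freely
generate $H^*(\Gamma_g;\QQ)$ in a range of degrees tending to infinity with $g$.
The class $e_1$ is a non-zero multiple of the class of Meyer's signature cocycle $\tau_g$ \cite{Meyer}.

Let $X\subset\PP_N$ be a smooth connected complex projective variety of dimension $n$, where $N>n\ge 2$.
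Let $U^X$ be the space of $(N-n+1)$-planes transverse to $X$. Their intersections with $X$ form a family
$$p_X\colon\mathcal{C}^X\rightarrow U^X$$
of curves of some genus $g$, with monodromy $\rho_X\colon\pi_1(U^X)\rightarrow\Gamma_g$.
Extending his work on plane curves \cite{Ku1}, Kuno \cite{Ku2} proved that $\rho_X^*\tau_g$ is the coboundary
of a unique rational 1-cochain, the \textit{Meyer function} of $X$.

Since $H^2(\pi_1(U^X))$ injects into $H^2(U^X)$, the existence of this function has two equivalent readings:
$e_1$ vanishes on the space $U^X$, and $e_1$ vanishes on the group $\pi_1(U^X)$.
For $e_i$ with $i\ge 2$ these are different questions, and we shall see that they have different answers.

\noindent\textbf{Vanishing on the space of sections.}
We write $A^*$ for the Chow ring with rational coefficients.

\begin{thm}[$=$ Corollary \ref{cor:space}]
\label{thm:A}
If $\deg X\ge 3$, then for every $i\ge 1$ we have $A^i(U^X)=0$, and
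$e_i(p_X)\in H^{2i}(U^X;\ZZ)$ is a torsion class.
\end{thm}

The degree bound is sharp, and it holds whenever $g>0$.
More generally, for linear sections of any dimension we give a necessary and sufficient condition
for the triviality of the Chow ring (Theorem \ref{thm:chow}).

For $n=2$, Theorem \ref{thm:A} is immediate because $U^X$ is the complement of a hypersurface in a projective space.
For $n\ge 3$ one has to kill the higher Chern classes of a Grassmannian.
Di Lorenzo \cite{DL} obtained such results for complete intersections in projective space,
in codimension two under a numerical condition and in some further cases.
The use of discriminants to kill Chern classes is also behind the work of
Peters--Steenbrink \cite{PS} and Gorinov--Konovalov \cite{GK}.
Our contribution is to decide, for every $X$, when the resulting relations suffice.

\noindent\textbf{Higher Meyer functions.}
By an \textit{$i$-th Meyer function} we mean a rational $(2i-1)$-cochain of $\pi_1(U^X)$ which cobounds
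the pull back of a cocycle representing $e_i$.

\begin{thm}[$=$ Theorem \ref{thm:surface}]
\label{thm:B}
Let $X$ be a surface with $b_1(X)=0$ whose canonical class is a rational multiple of the hyperplane class.
Then $\rho_X^*e_i=0$ in $H^{2i}(\pi_1(U^X);\QQ)$ for all $i\ge 1$. Thus all the higher Meyer functions exist.
\end{thm}

This covers plane curves, curves on K3 and Enriques surfaces, and all the surfaces for which
computations are made in \cite{Ku2}. The proof pushes forward a relation on the fiber square of the universal
curve. It is inspired by the description of the MMM classes through twisted classes of low degree,
due to Kawazumi--Morita \cite{KM}.

One would like to have Theorem \ref{thm:B} for all $X$, as is the case for $i=1$. This is impossible.
Let $X_a$ be $\PP_1\times\PP_2$ embedded by $\OO(a,2)$. Its curve sections have genus $g=6a-3$.

\begin{thm}[$=$ Corollary \ref{cor:kernel}]
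\label{thm:C}
Fix $D\ge 4$. For all sufficiently large $a$, the kernel of
$$\rho_{X_a}^*\colon H^*(\Gamma_g;\QQ)\rightarrow H^*(\pi_1(U^{X_a});\QQ)$$
agrees in degrees $\le D$ with the ideal generated by $e_1$. Moreover $U^{X_a}$ is not aspherical.
\end{thm}

Hence \textit{a polynomial in the $e_i$ vanishes on $\pi_1(U^X)$ for every $X$ if and only if it is divisible
by $e_1$}. We prove this by embedding the universal central extension of a mapping class group in
$\pi_1(U^{X_a})$ (Theorem \ref{thm:embed}). The proof uses liftable braids, which were compared with
presentations of mapping class groups by Birman--Wajnryb \cite{BW} for 3-fold covers and by
Apostolakis \cite{Ap} for 4-fold covers. It also uses a gluing construction in the spirit of Viro's
patchworking \cite{Viro}. Non-aspherical discriminant complements of space curve singularities were recently
found, by a different method, in \cite{CHQY}.

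\noindent\textbf{Organization of the paper.}
Section 2 collects what we need about polar degrees. Theorems \ref{thm:A} and \ref{thm:B} are proved in
section 3, and Theorem \ref{thm:C} in section 4.

\noindent\textbf{Notations.}
For an oriented surface bundle $p\colon E\rightarrow B$, we write $e$ for the vertical Euler class and $p_!$
for integration along the fiber, so that $e_i(p)=p_!(e^{i+1})$.
Cohomology has rational coefficients unless otherwise indicated.
We write $h$ for the hyperplane class, $d$ for $\deg X$, and $\equiv$ for numerical equivalence.
The surface of genus $\gamma$ with one boundary circle is $\Sigma_{\gamma,1}$, and $\Gamma_{\gamma,1}$ is its
mapping class group relative to the boundary.

\section{Preliminaries from complex algebraic geometry}
\subsection{Polar degrees}
Let $V$ be the space of linear forms on $\PP_N$, and let $J$ be the bundle of 1-jets of $\OO_X(1)$:
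\begin{equation}
\label{eq:jet}
0\rightarrow\Omega_X(1)\rightarrow J\rightarrow\OO_X(1)\rightarrow 0.
\end{equation}
The conormal variety $\mathcal{N}\subset X\times\PP_N^{\vee}$ consists of the pairs $(x,H)$ such that the
hyperplane $H$ is tangent to $X$ at $x$. It is the bundle of lines in the kernel of the surjection
$V\otimes\OO_X\rightarrow J$, so it is smooth of dimension $N-1$. Let $\eta$ be the hyperplane class of
$\PP_N^{\vee}$. The \textit{polar degrees} are
$$\delta_j=\int_{\mathcal{N}}h^{n-j}\eta^{N-1-n+j}=\int_Xc_j(J)h^{n-j},\qquad 0\le j\le n,$$
and we put $\delta_j=0$ for all other $j$. They are the degrees of the associated hypersurfaces of $X$ in
Grassmannians; see \cite{Kohn}. We use the following known facts.
\begin{enumerate}
\item[(P1)] We have $\delta_0=d$, and $\delta_n=0$ if and only if the dual variety is not a hypersurface.
A general hyperplane section of $X$ has the same $\delta_j$ for $j<n$.
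\item[(P2)] The sequence $(\delta_j)$ is non-negative, log-concave, and has no internal zeros.
This is the Khovanskii--Teissier theorem; see \cite{Huh}.
\item[(P3)] We have $\delta_2\ge d-1$. Indeed, for a general surface section $S$, counting the singular members
of a Lefschetz pencil gives
$$\delta_2=\chi(S)+d-2(2-2g)=b_2(S)+2(2g-b_1(S))+d-2,$$
and $b_1(S)\le 2g$ by the Lefschetz theorem.
\end{enumerate}

\subsection{A characterization of quadrics}
\begin{prop}
\label{prop:quadric}
If $\delta_1=\delta_2=\delta_3>0$, then $d=2$.
\end{prop}

\begin{proof}
By (P1) we may assume $n=3$. A linear space has $\delta_3=0$, so suppose $d\ge 3$.
The variety $X$ is not a scroll of planes over a curve, because such a scroll also has $\delta_3=0$
(a hyperplane tangent at a point is tangent along a line of the fiber).
For a polarized threefold other than $(\PP_3,\OO(1))$, a quadric, or a scroll over a curve,
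the line bundle $M=K_X+3h$ is ample and the sectional genus is positive (\cite{BS}, Theorem 7.2.1, and \cite{Fujita}).
In particular $\det J=M+h$ is ample.

Four general linear forms give a map $\OO_X^4\rightarrow J$. It degenerates along a smooth connected surface
$T\in|\det J|$, where its rank is exactly 3. Its kernel identifies $T$ with the inverse image in $\mathcal{N}$
of a general 3-plane of $\PP_N^{\vee}$. On $T$ we therefore have $h^2=\delta_1$, $h\eta=\delta_2$ and
$\eta^2=\delta_3$. The Hodge index theorem gives $\eta\equiv h$ on $T$.

The cokernel of $\OO_X^4\rightarrow J$ is the line bundle $\det J|_T-\eta\equiv M|_T$ on $T$.
Numerically trivial line bundles are unitary flat, and $\pi_1(T)\cong\pi_1(X)$.
So this cokernel is $M'|_T$ for a line bundle $M'\equiv M$ on $X$, and we have an exact sequence
$$0\rightarrow\OO_X(-M')^4\rightarrow J(-M')\rightarrow\OO_T\rightarrow 0.$$
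Since $H^1(\OO_X(-M'))=0$ by Kodaira vanishing, there is a non-zero map $M'\rightarrow J$.

Suppose that its composite with $J\rightarrow\OO_X(1)$ is non-zero. The zero divisor of this composite has degree
$-(K_X+2h)h^2=2-2g\le 0$, so the composite is an isomorphism and (\ref{eq:jet}) splits.
This is impossible, since the extension class of (\ref{eq:jet}) is a non-zero multiple of $h$.
Hence $M'$ maps to $\Omega_X(1)\cong\Lambda^2T_X\otimes\OO(K_X+h)$. With $\tau=\OO(M-M')$, we obtain
a non-zero section of
$$\Lambda^2(T_X(-1))\otimes\tau.$$

We exclude this by an argument of the kind used by Beauville \cite{Beau}.
The bundle $T_X(-1)$ is a subbundle of $\mathcal{Q}=(V^*\otimes\OO_X)/\OO_X(-1)$, and there are exact sequences
\begin{gather*}
0\rightarrow\mathcal{Q}(-1)\rightarrow\Lambda^2V^*\otimes\OO_X\rightarrow\Lambda^2\mathcal{Q}\rightarrow 0,\\
0\rightarrow\OO_X(-2)\rightarrow V^*\otimes\OO_X(-1)\rightarrow\mathcal{Q}(-1)\rightarrow 0.
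\end{gather*}
Kodaira vanishing gives $H^1(\mathcal{Q}(-1)\otimes\tau)=0$, so our section lifts to
$\Lambda^2V^*\otimes H^0(\tau)$. Thus $\tau$ is trivial and the section comes from a constant bivector $w\ne 0$.
Let $W\subset V^*$ be the smallest subspace with $w\in\Lambda^2W$.
For $x\in X$, the image of $w$ in $\Lambda^2(V^*/x)$ lies in the exterior square of a 3-dimensional space, so its rank
is at most 2. Hence $\dim W\le 4$. As $X$ is not linear, a general $x\in X$ is not in $\PP(W)$.
For such $x$ the space $W$ injects into $V^*/x$, and it follows that the embedded tangent space of $X$ at $x$
contains $\PP(W)$. So $X$ is a cone. A smooth cone is linear, which is a contradiction.
\end{proof}

\section{Vanishing of the higher MMM classes}
\subsection{Main theorem for the space of sections}
Fix $0\le q<n$, and put $r=n-q$ and $k=N-r$. Let $G$ be the Grassmannian of $k$-planes in $\PP_N$, and let
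$U^X_q\subset G$ consist of the planes transverse to $X$. Thus $U^X=U^X_1$.

\begin{thm}
\label{thm:chow}
We have $A^i(U^X_q)=0$ for all $i>0$ if and only if $\delta_{q+1}\ne 0$ and the three numbers
$\delta_q,\delta_{q+1},\delta_{q+2}$ are not all equal.
\end{thm}

\begin{cor}
\label{cor:space}
If $d\ge 3$, then for every $i\ge 1$ we have $A^i(U^X)=0$, and $e_i(p_X)\in H^{2i}(U^X;\ZZ)$ is torsion.
\end{cor}
\begin{proof}
Theorem \ref{thm:chow} applies with $q=1$, by (P3) and Proposition \ref{prop:quadric}.
The class $e_i(p_X)$ is the class of an algebraic cycle.
\end{proof}

For a quadric $X\subset\PP_{n+1}$ with $n\ge 3$ the conclusion fails. In that case $U^X$ is homotopy
equivalent to the Grassmannian of 3-planes in $\mathbb{R}^{n+2}$, and $e_2(p_X)$ is twice the first rational Pontryagin
class of the tautological bundle, which is non-zero.

\subsection{Proof of Theorem \ref{thm:chow}}
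Write $U=U^X_q$. On $G$ we have $0\rightarrow S\rightarrow V\otimes\OO_G\rightarrow Q\rightarrow 0$, where the fiber
of $S$ at a plane $W$ consists of the linear forms vanishing on $W$. The ranks of $S$ and $Q$ are $r$ and $k+1$.
The classes $c_i=c_i(S^*)$ generate $A^*(G)$, and hence $A^*(U)$. Put $P(t)=\sum_{i=0}^rc_it^{r-i}$ and
$$Z=\{(x,H,W)\in\mathcal{N}\times G;\ x\in W\subset H\}.$$
This is a Grassmann bundle over $\mathcal{N}$, of dimension $\dim G-1$, whose image in $G$ is $G\setminus U$.
It is cut out by the vanishing of $\OO(-\eta)\rightarrow Q$, followed by the vanishing of
$S/\OO(-\eta)\rightarrow\OO(h)$. Therefore
\begin{equation}
\label{eq:Z}
[Z]=\Big(\sum_{i=0}^{k+1}c_i(Q)\eta^{k+1-i}\Big)\cdot\frac{P(h)-P(-\eta)}{h+\eta},
\end{equation}
where the fraction is read as a polynomial. For $\alpha\in A^{m-1}(\mathcal{N})$, let $R(\alpha)\in A^m(G)$ be the
push forward of $\alpha\cdot[Z]$. It restricts to zero on $U$.

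\begin{lem}
\label{lem:linear}
Let $1\le m\le\min(r,k+1)$. Modulo the ideal $(c_1,\ldots,c_{m-1})$,
$$R(\alpha)=\pm\,c_m\int_{\mathcal{N}}\alpha\,h^{r-m}\eta^{k+1-m}\sum_{i=0}^{m-1}h^i(-\eta)^{m-1-i}.$$
\end{lem}
\begin{proof}
Only the terms of (\ref{eq:Z}) of degree $m$ on $G$ contribute. Modulo the ideal, $c_i(Q)=0$ for $0<i<m$ and
$c_m(Q)=-(-1)^mc_m$. With $y=-\eta$, those terms are $(-1)^{k+1}c_m$ times
$$y^{k+1}\,\frac{h^{r-m}-y^{r-m}}{h-y}-y^{k+1-m}\,\frac{h^r-y^r}{h-y}
=-h^{r-m}y^{k+1-m}\,\frac{h^m-y^m}{h-y}.$$
This gives the formula.
\end{proof}

\noindent\textbf{Sufficiency.}
Assume the numerical condition. By (P2), $\delta_q>0$. We show by induction on $m$ that $c_m=0$ on $U$.
If $m>r$ or $m>k+1$, this follows from $c_m(S)=0$ or $c_m(Q)=0$. Otherwise apply Lemma \ref{lem:linear} to the
monomials $\alpha=h^j\eta^{m-1-j}$. We find that $c_m$ is annihilated by each of the numbers
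$$\Sigma_t=\delta_t-\delta_{t+1}+\cdots+(-1)^{m-1}\delta_{t+m-1},\qquad q+2-m\le t\le q+1.$$
Suppose that they are all zero. For $m=1$ and $m=2$ this contradicts the assumption directly. Let $m\ge 3$.
Adding $\Sigma_t$ and $\Sigma_{t+1}$ for $t=q$ and $t=q-1$, we get
$$\delta_q=(-1)^m\delta_{q+m},\qquad\delta_{q-1}=(-1)^m\delta_{q+m-1}.$$
So $m$ is even, and log-concavity gives $\delta_j\ge\delta_q$ for $q\le j\le q+m$.
In particular $\delta_{q-1}=\delta_{q+m-1}\ge\delta_q$. By log-concavity again, the sequence is non-increasing from
$q-1$ on. It is therefore constant on $[q,q+m]$, a contradiction. Hence $c_m=0$.

\noindent\textbf{Necessity.}
As $Z\rightarrow G\setminus U$ is proper and surjective, $A^m(U)$ is the cokernel of $A^{m-1}(Z)\rightarrow A^m(G)$.
If $\delta_{q+1}=0$, then $R(1)=0$, and so $A^1(U)\ne 0$.

Suppose $\delta_q=\delta_{q+1}=\delta_{q+2}>0$. Then $r\ge 2$ and $k\ge 1$, so $c_1^2,c_2$ is a basis of $A^2(G)$.
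By the Hodge index theorem for nef classes, the form $\int_{\mathcal{N}}\alpha\beta h^{r-2}\eta^{k-1}$ on divisor
classes has at most one positive eigenvalue. For this form $h$ has positive square, while $h-\eta$ is isotropic and
orthogonal to $h$. So $h-\eta$ lies in the radical, and Lemma \ref{lem:linear} gives $R(\alpha)\in\QQ c_1^2$ for all
$\alpha\in A^1(\mathcal{N})$. Since $A^1(Z)$ is spanned by $A^1(\mathcal{N})$ and $c_1$, we get $c_2\ne 0$ in $A^2(U)$.
This proves Theorem \ref{thm:chow}.

\subsection{Main theorem for the fundamental group}
\begin{thm}
\label{thm:surface}
Let $n=2$, $b_1(X)=0$, and $c_1(X)\in\QQ h\subset H^2(X)$. Then $\rho_X^*e_i=0$ in $H^{2i}(\pi_1(U^X))$ for all $i\ge 1$.
\end{thm}

The groups $\Gamma_0$ and $\Gamma_1$ are rationally acyclic, so we assume that $\chi=2-2g$ is negative.
Write $U=U^X$ and $\mathcal{C}=\mathcal{C}^X$, and let $f\colon\mathcal{C}\rightarrow X$ be the projection.
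By (P3), the dual variety is a hypersurface, so $\eta=0$ in $H^2(U)$. Thus the divisor
$\mathcal{C}\subset X\times U$ has class $h\times 1$. It follows that
\begin{equation}
\label{eq:onU}
e=\frac{\chi}{d}f^*h,\qquad (p_X)_!f^*\alpha=\int_X\alpha h\quad(\alpha\in H^*(X)).
\end{equation}

Attach cells of dimension $\ge 3$ to $U$ to obtain an aspherical space $B$. Since the identity component of
${\rm Diff}(\Sigma_g)$ is contractible \cite{EE}, the bundle $\mathcal{C}$ extends to a $\Sigma_g$-bundle
$p\colon E\rightarrow B$. We must show that $e_i(p)=0$. The pair $(B,U)$ has no cohomology in degrees $\le 2$,
with any local coefficients. In particular $H^2(B)\rightarrow H^2(U)$ and $H^2(E)\rightarrow H^2(\mathcal{C})$ are
injective. Put $E_2=E\times_BE$ and $\mathcal{C}_2=\mathcal{C}\times_U\mathcal{C}$. For classes on $E$, we write
$\alpha\times\beta$ for ${\rm pr}_1^*\alpha\cdot{\rm pr}_2^*\beta\in H^*(E_2)$.

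\begin{lem}
\label{lem:extend}
\begin{enumerate}
\item For $x\in H^2(X)$, the class $f^*x$ extends uniquely to $E$.
\item A class in $H^4(E_2)$ which vanishes on $\mathcal{C}_2$ has the form $w'\times 1+1\times w''$,
where $w',w''\in H^4(E)$ vanish on $\mathcal{C}$.
\end{enumerate}
\end{lem}
\begin{proof}
The obstruction to extending $f^*x$ is its image $\partial f^*x\in H^3(E,\mathcal{C})$. By the Serre spectral sequence
it equals $p^*o$ for some $o\in H^3(B,U)$. By (\ref{eq:onU}),
$$\chi o=p_!(e\cdot\partial f^*x)=\pm\partial\,(p_X)_!(e\cdot f^*x)=0.$$
This proves the first part.

For the second, put $H=H^1(\Sigma_g)$. The map $p^*$ is injective on $H^*(B,U)$, because
$p_!(e\cdot p^*\beta)=\chi\beta$. So the differential $H^3(B,U;H)\rightarrow H^5(B,U)$ vanishes, and
$H^4(E,\mathcal{C})\rightarrow H^3(B,U;H)$ is surjective. In the spectral sequence of $(E_2,\mathcal{C}_2)$, the only
terms of total degree 4 are $H^4(B,U)$ and $H^3(B,U;H\oplus H)$. Hence $H^4(E_2,\mathcal{C}_2)$ is spanned by the two
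pull backs of $H^4(E,\mathcal{C})$.
\end{proof}

We denote the extension of $f^*x$ by $x$ again. We write $\langle\alpha\rangle=p_!\alpha$ and regard $H^*(B)$ as a
subring of $H^*(E)$. Let $(x_j)$ and $(x^j)$ be dual bases of $h^{\perp}\subset H^2(X)$.
By (\ref{eq:onU}) and injectivity in degree 2, for $x,x'\in H^2(X)$ we have
\begin{equation}
\label{eq:low}
e=\frac{\chi}{d}h,\qquad\langle h\rangle=d,\qquad\langle x_j\rangle=\langle x^j\rangle=0,\qquad\langle xx'\rangle=0.
\end{equation}
Let $[\Delta]\in H^2(E_2)$ be the class of the diagonal.

\begin{prop}
\label{prop:double}
There is a class $w\in H^4(E)$ with $\langle w\rangle=0$ such that
\begin{equation}
\label{eq:double}
[\Delta]\cdot(h\times 1)=\frac{1}{d}\,h\times h+\sum_jx_j\times x^j+w\times 1+1\times w.
\end{equation}
\end{prop}
\begin{proof}
The inclusion $\mathcal{C}_2\subset\mathcal{C}\times X$ has normal Euler class $1\times h$, and it maps the diagonal
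onto the graph of $f$. The self-intersection formula gives $(f\times f)^*[\Delta_X]=[\Delta]\cdot(1\times h)$ on
$\mathcal{C}_2$, where $\Delta_X$ is the diagonal of $X\times X$. Now use the K\"unneth decomposition of $[\Delta_X]$.
Since $b_1(X)=0$, we see that (\ref{eq:double}) holds on $\mathcal{C}_2$ with $w=h^2/d$.
By Lemma \ref{lem:extend}, the error on $E_2$ is $w'\times 1+1\times w''$. This error is symmetric in the two factors, so
$w=h^2/d+(w'+w'')/2$ satisfies (\ref{eq:double}). Finally, $\langle w\rangle$ has degree 2 and vanishes on $U$, so it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}
Let $\alpha\in H^*(E)$. Multiplying (\ref{eq:double}) by $1\times\alpha$ and integrating over the second factor gives
\begin{equation}
\label{eq:op}
h\alpha=\frac{1}{d}\,h\langle h\alpha\rangle+\sum_jx_j\langle x^j\alpha\rangle+w\langle\alpha\rangle+\langle w\alpha\rangle.
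\end{equation}
Put $u=\langle wh\rangle$, $u_j=\langle wx_j\rangle$ and $u^j=\langle wx^j\rangle$. These classes lie in $H^4(B)$.
Taking $\alpha=h,x_j,x^j$ and using (\ref{eq:low}), we get
$$h^2=dw+u,\qquad hx_j=u_j,\qquad hx^j=u^j.$$
In particular $\langle h^3\rangle=2du$. Next restrict (\ref{eq:double}) to the diagonal, where $[\Delta]$ becomes $e$.
After eliminating $w$ we obtain
\begin{equation}
\label{eq:diag}
(\chi-3)h^2=d\sum_jx_jx^j-2u.
\end{equation}
Multiply this by $h$ and integrate. Since $\langle hx_jx^j\rangle=u_j\langle x^j\rangle=0$, the result is
$2d(\chi-2)u=0$. Hence $u=0$, $\langle h^3\rangle=0$ and $w=h^2/d$.

Multiplying (\ref{eq:diag}) by $h^2$ now gives
$$(\chi-3)h^4=d\sum_ju_ju^j.$$
The right hand side lies in $H^*(B)$, so $\langle h^4\rangle=0$. Then (\ref{eq:op}) with $\alpha=h^2$ reads
$h^3=d\sum_jx_ju^j$, and therefore $h^4=d\sum_ju_ju^j$. Comparing the two expressions, we get $(\chi-4)h^4=0$.
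Thus $h^4=0$ and $\langle h^2\rangle=\langle h^3\rangle=0$. It follows that
$e_i(p)=(\chi/d)^{i+1}\langle h^{i+1}\rangle=0$ for all $i\ge 1$. This proves Theorem \ref{thm:surface}.

\section{Mapping class groups in $\pi_1(U^X)$}
\subsection{An embedding theorem}
Let $\gamma\ge 4$. Then $H_1(\Gamma_{\gamma,1};\ZZ)=0$, $H_2(\Gamma_{\gamma,1};\ZZ)\cong\ZZ$, and $e_1$ spans
$H^2(\Gamma_{\gamma,1})$; see \cite{KS,FM}. The universal central extension
$$0\rightarrow\ZZ\rightarrow\widetilde{\Gamma}_{\gamma,1}\stackrel{\varpi}{\longrightarrow}\Gamma_{\gamma,1}\rightarrow 1$$
is thus finitely presented, and its first and second integral homology groups vanish.

\begin{thm}
\label{thm:embed}
Let $\gamma\ge 4$. For all sufficiently large $a$, there is an injective homomorphism
$\sigma\colon\widetilde{\Gamma}_{\gamma,1}\rightarrow\pi_1(U^{X_a})$ such that $\rho_{X_a}\circ\sigma=\iota\circ\varpi$,
where $\iota\colon\Gamma_{\gamma,1}\rightarrow\Gamma_g$ is induced by an embedding $\Sigma_{\gamma,1}\subset\Sigma_g$.
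\end{thm}

\begin{cor}
\label{cor:kernel}
Fix $D\ge 4$. For all sufficiently large $a$, the kernel of $\rho_{X_a}^*$ agrees with the ideal $(e_1)$ in degrees
$\le D$, and $U^{X_a}$ is not aspherical.
\end{cor}
\begin{proof}
Choose $\gamma$ so large that $H^*(\Gamma_{\gamma,1})$ and $H^*(\Gamma_g)$, $g\ge\gamma$, agree with
$\QQ[e_1,e_2,\ldots]$ in degrees $\le D$ \cite{Harer,MW}. The Euler class of $\varpi$ is a non-zero multiple of $e_1$,
so $\ker\varpi^*=(e_1)$ by the Gysin sequence. Theorem \ref{thm:embed} gives $\ker\rho_{X_a}^*\subset(e_1)$ in this range,
and Kuno's theorem gives the reverse inclusion. In particular $e_2$ is non-zero on $\pi_1(U^{X_a})$, although it
vanishes on $U^{X_a}$ by Corollary \ref{cor:space}.
\end{proof}

The proof of Theorem \ref{thm:embed} has three steps. We realize $\Gamma_{\gamma,1}$ by 4-fold covers of a disk,
describe these covers by pairs of conics, and extend the equations from the disk to $\PP_1$.

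\subsection{A Hurwitz space of degree 4}
For $\gamma\ge 2$, let $\mathcal{M}_{\gamma}$ be the moduli space of triples $(C,o,v)$, where $C$ is a smooth curve of
genus $\gamma$, $o\in C$, and $v$ is a non-zero tangent vector at $o$. It is a smooth variety of dimension $3\gamma-1$
with fundamental group $\Gamma_{\gamma,1}$. Let $\mathcal{H}_{\gamma}$ be the variety of quadruples $(C,o,v,f)$,
where $f$ is holomorphic on $C\setminus\{o\}$ and $f=t^{-4}+O(t^{-3})$ in a local coordinate $t$ at $o$ with $dt(v)=1$.
Arbitrary branching over $\CC$ is allowed.

We recall the classical description of this Hurwitz space. It is smooth of dimension $2\gamma+3$.
Local coordinates are given by the coefficients of the unfoldings $t^m+a_2t^{m-2}+\cdots+a_m$ of $f$ at its critical
points in $C\setminus\{o\}$. The locus where there are $2\gamma+3$ distinct finite critical values is a covering of the
configuration space of $\CC$.

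As a base point take a cover $f$ with real critical values $z_1<\cdots<z_{2\gamma+3}$ and local monodromies
$$(34),\ (23),\ (12),\ (12),\ \ldots,\ (12).$$
For $2\le j\le\gamma$, choose nested round disks $D_j$ centered on the real axis and containing exactly $z_1,\ldots,z_{2j+3}$.
Then $f^{-1}(D_j)\cong\Sigma_{j,1}$. Let $L_j$ be the group of braids in $D_j$ which lift to homeomorphisms of
$f^{-1}(D_j)$ fixing the boundary. The locus with distinct critical values has fundamental group $L_{\gamma}$.

Its complement is a hypersurface. At a general point of it, either two simple critical points have the same value,
or $f$ has one critical point of type $t^3$. The meridians are respectively the squares and the cubes of the half twists
along arcs whose ends carry disjoint transpositions, or non-commuting transpositions. Every such arc occurs, as one sees by
collapsing it. Let $\Lambda_j$ be the quotient of $L_j$ by all these squares and cubes. Then
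$$\pi_1(\mathcal{H}_{\gamma})=\Lambda_{\gamma},$$
and the map $\Lambda_{\gamma}\rightarrow\Gamma_{\gamma,1}$ induced by $\mathcal{H}_{\gamma}\rightarrow\mathcal{M}_{\gamma}$
is the lifting of braids (compare \cite{BW,Ap}). The inclusions of disks induce homomorphisms
$\Lambda_j\rightarrow\Lambda_{j+1}$ compatible with lifting.

\begin{lem}
\label{lem:low}
For $\gamma=2,3$, the map $\Lambda_{\gamma}\rightarrow\Gamma_{\gamma,1}$ is an isomorphism.
\end{lem}
\begin{proof}
Over the locus where $H^1(\OO_C(3o))=0$, the map $\mathcal{H}_{\gamma}\rightarrow\mathcal{M}_{\gamma}$ is an affine bundle
modeled on $H^0(\OO_C(3o))$. For $\gamma=2$ this locus is all of $\mathcal{M}_2$, and we are done.

For $\gamma=3$ it is the complement of the divisor $\mathcal{W}$ where $o$ is a Weierstrass point.
This divisor is irreducible. Indeed, its hyperelliptic part has codimension 2, and the quartics with a given flex and a given
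flex tangent form a linear system. Over $\mathcal{W}$ we have $h^0(3o)=2$. So a function $f$ exists there only if $h^0(4o)=3$,
that is, $4o\sim K_C$. This condition has codimension at least 2 in $\mathcal{M}_3$, so the part of $\mathcal{H}_3$ over
$\mathcal{W}$ has dimension at most $6+2<9$. We obtain surjections
$$\pi_1(\mathcal{M}_3\setminus\mathcal{W})\rightarrow\Lambda_3\rightarrow\pi_1(\mathcal{M}_3).$$
The kernel of the composite is normally generated by a meridian of $\mathcal{W}$. It suffices to find a disk in
$\mathcal{H}_3$ whose image meets $\mathcal{W}$ once, transversally.

For small $s$, consider the smooth plane quartic $C_s$ given by $y=sx^2+x^4+y^4$, with $o=(0,0)$ and
$v=\partial/\partial x$. On $C_s$ we have
$$f_s:=\frac{y+sx^2+s^2}{y^2}=\frac{(1-y^3)^2}{x^4}+y^2.$$
The first expression is regular where $y\ne 0$ and at infinity. The second is regular at the finite points with $x\ne 0$,
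and has principal part $x^{-4}$ at $o$. So we have a disk in $\mathcal{H}_3$.
The holomorphic 1-forms of $C_s$ are spanned by $1,x,y$ times $dx/(1-4y^3)$. Modulo $x^3$ these forms are
$dx$, $x\,dx$ and $sx^2dx$. Hence the determinant defining $\mathcal{W}$ restricts to the function $s$ on our disk,
as required.
\end{proof}

\begin{prop}
\label{prop:section}
For $\gamma\ge 3$, the homomorphism $\Lambda_{\gamma}\rightarrow\Gamma_{\gamma,1}$ has a section.
\end{prop}
\begin{proof}
For $1\le i\le 2\gamma$, let $s_i$ be the half twist along $[z_{i+2},z_{i+3}]$. These lift to the Dehn twists
$T_i$ along a chain of $2\gamma$ curves. Wajnryb's presentation of $\Gamma_{\gamma,1}$ (\cite{Waj}; see also
\cite{FM}, section 5.2) has generators $T_0,T_1,\ldots,T_{2\gamma}$, where $T_0$ is the twist along a boundary component of
a neighborhood of the first three curves. Its relations are of three kinds:
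\begin{enumerate}
\item the braid group relations among $T_1,\ldots,T_{2\gamma}$;
\item $T_0T_i=T_iT_0$ for $i\ge 7$;
\item relations involving only $T_0,\ldots,T_6$.
\end{enumerate}
The twist $T_0$ lies in $\Gamma_{2,1}$. Let $s_0\in\Lambda_2$ be its inverse image under the isomorphism of Lemma \ref{lem:low}.
The images of $s_0,\ldots,s_{2\gamma}$ in $\Lambda_{\gamma}$ clearly satisfy the first kind of relations.
They satisfy the second kind because $s_0$ is supported in $D_2$. They satisfy the third kind because
$s_0,\ldots,s_6$ come from $\Lambda_3\cong\Gamma_{3,1}$.
\end{proof}

\subsection{From covers to pairs of conics}
Let $\mathbb{V}$ be the space of pairs of quadratic forms on $\CC^3$. Let $\mathbb{V}^0$ be the open set of pairs which
meet in four distinct points of $\PP_2$. No three of these points are collinear, so $\mathbb{V}^0$ is a single orbit of
$\mathcal{G}=GL_3(\CC)\times GL_2(\CC)$. The stabilizer is an extension of the symmetric group $S_4$ by $\CC^*$.
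Hence $\pi_1(\mathbb{V}^0)$ is solvable. So is the fundamental group of each component of the free loop space
$L\mathbb{V}^0$, by the homotopy sequence of the evaluation map $L\mathbb{V}^0\rightarrow\mathbb{V}^0$.

A holomorphic $\mathbb{V}$-valued function $u(z)$ gives two equations on $\CC\times\PP_2$.
We call $u$ \textit{regular at $z_0$} if these have independent differentials at all their common zeros over $z_0$.
This is an open condition on the 1-jet of $u$ at $z_0$, and it holds if $u(z_0)\in\mathbb{V}^0$.
It is unaffected by a change of coordinate, or by multiplying $u$ by a nowhere vanishing holomorphic function.

\begin{prop}
\label{prop:disk}
Let $\gamma\ge 4$. There are a finite connected 2-complex $K$ with $\pi_1(K)=\widetilde{\Gamma}_{\gamma,1}$ and a continuous map
$u\colon K\times\CC\rightarrow\mathbb{V}$ with the following properties.
\begin{enumerate}
\item Each $u(\xi,\cdot)$ is entire and regular, and maps the unit circle $S^1$ to $\mathbb{V}^0$.
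\item The zero loci over $\{|z|\le 1\}$ form a $\Sigma_{\gamma,1}$-bundle over $K$. Its boundary is trivialized by a
fourth root of $z$, and its monodromy is $\varpi$.
\item The map $u\colon K\times S^1\rightarrow\mathbb{V}^0$ is homotopic to a map independent of $\xi\in K$.
\end{enumerate}
\end{prop}

We first prove a topological lemma.

\begin{lem}
\label{lem:null}
Let $K$ be a finite connected 2-complex whose fundamental group $\Pi$ has $H_1(\Pi;\ZZ)=H_2(\Pi;\ZZ)=0$.
Let $\theta\colon P\rightarrow Y$ be a map of connected, locally contractible spaces, with $\pi_1(Y)$ solvable.
Then every homomorphism $\Pi\rightarrow\pi_1(P)$ is induced by a map $\kappa\colon K\rightarrow P$ such that
$\theta\kappa$ is null-homotopic.
\end{lem}
\begin{proof}
We use integral homology. Choose any $\kappa$ inducing the homomorphism. As $\Pi$ is perfect, $\theta\kappa$ lifts to the
universal cover $\widetilde{Y}$. Since $H_1(K)=0$, the homotopy class of the lift is determined by the induced map
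$c\colon H_2(K)\rightarrow H_2(\widetilde{Y})=\pi_2(Y)$.
Since $H_2(\Pi)=0$, every class in $H_2(K)$ is spherical, so $c$ takes values in $\theta_*\pi_2(P)$.
The group $H_2(K)$ is a free direct summand of the cellular chain group $C_2(K)$. Hence there is a homomorphism
$\beta\colon C_2(K)\rightarrow\pi_2(P)$ with $\theta_*\beta=-c$ on $H_2(K)$.
Modify $\kappa$ on each 2-cell by the sphere prescribed by $\beta$. This leaves the map on $\pi_1$ unchanged and makes $c$ zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disk}]
Let $\mathcal{H}$ be the component of $\mathcal{H}_{\gamma}$ containing the base point.
The universal curve minus its marked section is a finite flat cover of $\mathcal{H}\times\CC$ of degree 4, with Gorenstein fibers.
By Casnati--Ekedahl \cite{CE}, such a cover is the zero scheme in $\PP(\mathcal{E})$ of a map
$\mathcal{F}\rightarrow{\rm Sym}^2\mathcal{E}$, where $\mathcal{E}$ and $\mathcal{F}$ are vector bundles of ranks 3 and 2 on the base.

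For an affine open set $\mathcal{H}'\subset\mathcal{H}$, these bundles admit holomorphic connections on $\mathcal{H}'\times\CC$.
Restrict the connections to the $\CC$-direction and glue them by a partition of unity on $\mathcal{H}$.
The resulting parallel transport from $z=0$ is holomorphic in $z$ and continuous on $\mathcal{H}\times\CC$.
Let $P\rightarrow\mathcal{H}$ be the principal $\mathcal{G}$-bundle of frames of $\mathcal{E}$ and $\mathcal{F}$ along $z=0$.
Writing the equations in the transported frames gives a continuous map $u\colon P\times\CC\rightarrow\mathbb{V}$, holomorphic in $z$.
Over the point $(C,o,v,f)$, its zero scheme is the smooth curve $C\setminus\{o\}$, mapped to $\CC$ by $f$. So $u$ is regular.

Replace $z$ by $Rz$, where $R$ is one plus the largest modulus of a finite critical value of $f$.
Now $u$ maps $P\times S^1$ to $\mathbb{V}^0$, and defines a map $\theta\colon P\rightarrow L\mathbb{V}^0$.
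The zero loci over the unit disk form a $\Sigma_{\gamma,1}$-bundle. Its boundary is trivialized by the fourth root of $z$
determined by $v$, and its monodromy is $\pi_1(P)\rightarrow\Lambda_{\gamma}\rightarrow\Gamma_{\gamma,1}$.

Since $\mathcal{G}$ is connected, $\pi_1(P)$ is a central extension of $\Lambda_{\gamma}$. Every central extension of
$\widetilde{\Gamma}_{\gamma,1}$ splits. So by Proposition \ref{prop:section}, $\varpi$ lifts to a homomorphism
$\widetilde{\Gamma}_{\gamma,1}\rightarrow\pi_1(P)$. Apply Lemma \ref{lem:null} to a presentation complex $K$ of
$\widetilde{\Gamma}_{\gamma,1}$, and pull $u$ back by $\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:embed}}
Take $K$ and $u$ as in Proposition \ref{prop:disk}. We shall approximate $u$ on the unit disk by polynomials whose zero loci
outside the disk form a trivial bundle over $K$.

\noindent\textbf{A chain of Laurent polynomials.}
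Let $\Omega\subset\mathbb{V}^0\times\mathbb{V}^0$ consist of the pairs $(v,v')$ such that $w\mapsto v+wv'$ is regular on $\CC$.
By Bertini's theorem it is a non-empty Zariski open set. It is invariant under the diagonal action of $\mathcal{G}$,
under exchanging $v$ and $v'$, and under rescaling $v'$.
By general position, there is a loop $(\ell_0,\ell_1)\colon S^1\rightarrow\Omega$ such that $u|_{K\times S^1}$ is homotopic to
$(\xi,z)\mapsto\ell_0(z)$. Lift this homotopy through the fiber bundle
$\mathcal{G}\times\mathbb{V}^0\rightarrow\mathbb{V}^0\times\mathbb{V}^0$, $(\psi,v)\mapsto(\psi v,v)$.
We obtain $\psi\colon K\times[0,1]\times S^1\rightarrow\mathcal{G}$ with
$$\psi(\xi,0,z)\,\ell_0(z)=u(\xi,z),\qquad\psi(\xi,1,z)=1.$$
For a positive integer $I$ and $0\le j\le I$, put
$$v_j(\xi,s,z)=\psi\big(\xi,\max(s,j/I),z\big)\,\ell_{j\bmod 2}(z).$$
By uniform continuity we can fix $I$ so that $(v_{j-1},v_j)$ takes values in $\Omega$ for $1\le j\le I$.

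Replace each $v_j$ by its Fej\'er mean in $z$ of a large order $m$. These means are Laurent polynomials with exponents in $[-m,m]$,
and they converge uniformly on $K\times[0,1]\times S^1$. The means of $u(\xi,\cdot)$ are polynomials, which converge to $u$ uniformly on
$K\times\{|z|\le 2\}$. Note that $v_I$ does not depend on $(\xi,s)$, and perturb its coefficients slightly, using Bertini's theorem.
For some $R>1$ we then have the following.
\begin{enumerate}
\item[(a)] $(v_{j-1},v_j)$ takes values in $\Omega$ for $1\le|z|\le R$.
\item[(b)] For $s=1$, no $v_j$ depends on $\xi$.
\item[(c)] $v_0(\xi,0,\cdot)$ is a polynomial. All maps on the segment joining it to $u(\xi,\cdot)$ are regular for $|z|\le 1$
and send $S^1$ to $\mathbb{V}^0$.
\item[(d)] $z^{-m}v_I$ is regular for $1\le|z|\le\infty$.
\end{enumerate}
Choose radii $1<r_1<\cdots<r_I<R$. Put $\mu_j(z)=z^j/(r_1\cdots r_j)$ and, for an integer $\nu\ge m$,
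$$F_{\nu}(\xi,s,z)=\sum_{j=0}^I\mu_j(z)^{\nu}\,v_j(\xi,s,z),\qquad a=I\nu+m.$$

\begin{lem}
\label{lem:patch}
For all large $\nu$ and all $(\xi,s)$, the function $z^{-a}F_{\nu}(\xi,s,\cdot)$ is regular for $1\le|z|\le\infty$
and sends $S^1$ to $\mathbb{V}^0$. Moreover $F_{\nu}(\xi,0,\cdot)$ is a polynomial of degree $\le a$, and it converges to
$v_0(\xi,0,\cdot)$ uniformly in $\xi$ on a neighborhood of the closed unit disk.
\end{lem}
\begin{proof}
We have $\mu_j/\mu_{j-1}=z/r_j$. So $F_{\nu}\rightarrow v_0$ uniformly on each circle of radius less than $r_1$.
This gives the assertion about $S^1$ and, by the maximum principle, the last assertion.
Likewise $z^{-m}\mu_I^{-\nu}F_{\nu}\rightarrow z^{-m}v_I$ uniformly on a neighborhood of $\{R\le|z|\le\infty\}$.
By (d), we get regularity there.

Suppose that for a sequence $\nu\rightarrow\infty$ regularity fails at $(\xi_{\nu},s_{\nu},z_{\nu})$, with $1\le|z_{\nu}|\le R$.
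We may assume that these points converge to $(\xi_*,s_*,z_*)$. Choose $1\le j\le I$ with $r_{j-1}<|z_*|<r_{j+1}$,
where $r_0=0$ and $r_{I+1}=\infty$. Near $z_*$, the ratios $|\mu_i/\mu_{j-1}|$ for $i<j-1$ and $|\mu_i/\mu_j|$ for $i>j$
are bounded by a constant less than 1. Put $w_{\nu}=(z_{\nu}/r_j)^{\nu}$, and introduce the coordinate $\zeta$ by
$z=z_{\nu}\exp(\zeta/\nu)$. After passing to a subsequence,
$$\frac{F_{\nu}(\xi_{\nu},s_{\nu},z)}{\mu_{j-1}(z)^{\nu}\max(1,|w_{\nu}|)}\longrightarrow
\alpha\,v_{j-1}(\xi_*,s_*,z_*)+\beta\exp(\zeta)\,v_j(\xi_*,s_*,z_*)$$
uniformly for $|\zeta|\le 1$, where $\max(|\alpha|,|\beta|)=1$. By (a), the limit is regular at $\zeta=0$;
if $\alpha\beta=0$, this is because its value lies in $\mathbb{V}^0$.
As regularity is an open condition on 1-jets, we have a contradiction.
\end{proof}

\noindent\textbf{The monodromy.}
Take $\nu$ large, and regard $F_{\nu}(\xi,0,\cdot)$ as a pair of sections of $\OO(a,2)$.
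By Lemma \ref{lem:patch} and (c) it is regular on all of $\PP_1$. So it defines a continuous map $K\rightarrow U^{X_a}$.
Let $\sigma$ be the induced homomorphism of fundamental groups.

Cut each curve of this family along $|z|=1$. The inner parts form the bundle of Proposition \ref{prop:disk}, because for large $\nu$
the straight homotopies from $F_{\nu}$ to $v_0$ and from $v_0$ to $u$ stay regular on the disk and keep $S^1$ in $\mathbb{V}^0$.
By Lemma \ref{lem:patch}, the outer parts extend to a bundle over $K\times[0,1]$, which is constant over $K\times\{1\}$ by (b).
The fourth root of $z$ trivializing the boundary extends uniquely along all these homotopies.
Hence the outer bundle is trivial relative to its boundary, and $\rho_{X_a}\circ\sigma=\iota\circ\varpi$.

So far $a\equiv m$ modulo $I$. For $0\le i<I$, conditions (a)--(d) remain true if $v_I$ and $m$ are replaced by $z^iv_I$ and $m+i$.
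Thus $\sigma$ exists for all large $a$.

\noindent\textbf{Injectivity.}
For $g>\gamma$ the map $\iota$ is injective (\cite{FM}, Theorem 3.18), so $\ker\sigma\subset\ker\varpi\cong\ZZ$.
If $\ker\sigma$ were non-trivial, the image of $\sigma$ would be an extension of $\Gamma_{\gamma,1}$ by a finite group.
The class $e_1$ would be non-zero on this subgroup of $\pi_1(U^{X_a})$, contrary to Kuno's theorem.
This proves Theorem \ref{thm:embed}.

\vspace{0.5cm}
\noindent\textbf{Final remarks.}
We have not decided whether the higher Meyer functions exist for every surface. The computation in subsection 3.4 uses both
$b_1(X)=0$ and the proportionality of $e$ and $h$. The dimension enters through Proposition \ref{prop:double}:
for a surface the self-intersection relation has degree 4, which is low enough for Lemma \ref{lem:extend} to carry it over to the
fundamental group, whereas for a threefold it has degree 6. We also have no explicit bound for the least $a$ in Theorem \ref{thm:embed}.

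\end{document}
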